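\documentclass[11pt,twoside]{amsart}

\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Coverings by convex bodies and billiard trajectories]%
{Coverings by convex bodies and shortest billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\xi(A)$ be the length of the shortest closed billiard trajectory in a
convex body $A\subset\R^d$. We prove that $\sum_n\xi(A_n)\ge\xi(A)$ whenever
convex bodies $A_n$ cover $A$. This settles the subadditivity conjecture of
Akopyan, Karasev and Petrov for Euclidean billiards. The inequality comes from
a general theorem in Hilbert space, which contains the theorems of Bang and
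Kadets and strengthens a theorem of Balitskiy. For other norms we prove the
inequality for two bodies, and we show that its version for planks is
equivalent to Bang's affine conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A set $V$ is said to \emph{fit} into a set $A$ if some translate of $V$ lies
in $A$. For a convex body $A\subset\R^d$ put
$$
\xi(A)=\inf\{{\rm length}(\gamma):\ \gamma\text{ is a closed polygonal line
that does not fit into }A\}.
$$
By a theorem of D.~Bezdek and K.~Bezdek \cite{BB}, $\xi(A)$ is the length of
the shortest closed billiard trajectory in $A$. (At a non-smooth point one may
reflect in any supporting hyperplane.) Artstein-Avidan and Ostrover \cite{AO}
showed that $\xi(A)=c(A\times B)$, where $B$ is the Euclidean unit ball,
$A\times B\subset\R^d\times\R^d$ is the Lagrangian product, and $c$ is the
Hofer--Zehnder capacity. If $r(A)$ is the inradius and $w(A)$ is the minimal
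width, then $4r(A)\le\xi(A)\le 2w(A)$. Both bounds are subadditive under
coverings by convex bodies: the width by Bang's theorem \cite{bang}, and the
inradius by the theorem of Kadets \cite{kadets}.

Akopyan, Karasev and Petrov \cite[Conjecture 1.1]{AKP}, looking for a
symplectic explanation of plank theorems such as Ball's \cite{ball},
conjectured that $\sum c(X_n)\ge c(X)$ whenever convex bodies $X_n$ cover a
convex body $X\subset\R^{2d}$. They proved this for a ball cut by a
hyperplane. Haim-Kislev \cite{HK} proved it for a hyperplane cut of any convex
body; see also Irie \cite{irie}. For Euclidean billiards, that is, for
$X=A\times B$ and $X_n=A_n\times B$, the conjecture says that
\begin{equation}\label{goal}
A\subset\bigcup_n A_n\quad\Longrightarrow\quad\sum_n\xi(A_n)\ge\xi(A).
\end{equation}
This follows from \cite{kadets} if $A$ is centrally symmetric, from
\cite{bang} if the $A_n$ are planks, and from the work of Akopyan and Karasev
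\cite{AK} for inductive partitions and for partitions in the plane. For an
arbitrary covering, Bang's theorem and the estimate $\xi\ge(1+\frac1d)w$ from
\cite[Theorem 3.6]{AKP} give (\ref{goal}) only up to the factor $2d/(d+1)$.

We prove (\ref{goal}) for all coverings and in all dimensions. The method is
that of Kadets. He picks in each body a finite set of points whose outer
normals are balanced, and finds an uncovered point in the Minkowski sum of
these sets by maximizing a quadratic function. His points lie on the inscribed
ball, so each normal is parallel to its radius vector. We need less: each
normal should be a non-negative combination of the vectors joining the other
points to the given one. This can always be arranged by moving the points
without increasing any of their mutual distances. So the proof works for every
way of measuring finite sets that is monotone under contractions, and the
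length of a closed tour is only one of them. The closest earlier extensions of
Kadets' argument are those of Balitskiy \cite{bal} and Ambrus \cite{amb}; we
strengthen the inequality for intrinsic inradii obtained in \cite{bal}.

We do not prove the conjecture of \cite{AKP} for general bodies in $\R^{2d}$.
For billiards in non-Euclidean norms we prove it only for two covering bodies.
The last section explains why more should be hard: the case of the
$\ell_1$-norm already contains Bang's affine plank conjecture.

\section{The main result}

In this section $H$ is a real Hilbert space of finite or infinite dimension,
and a convex body is a closed convex set with non-empty interior. Sequences of
bodies may be finite or infinite. We write
$h_A(u)=\sup_{x\in A}\la x,u\ra$, and we define $\xi(A)$ by the same formula
as in the introduction.

\begin{thm}\label{main}
Let $A\subset H$ be a bounded convex body, and let convex bodies $A_n$ cover
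$A$. Then $\sum_n\xi(A_n)\ge\xi(A)$. In particular, for compact convex bodies
in $\R^d$ we have $\sum_n c(A_n\times B)\ge c(A\times B)$.
\end{thm}

Equality holds, for example, when a ball is cut by parallel hyperplanes.

We deduce Theorem \ref{main} from a more general statement. Call a function
$s$ from the non-empty finite subsets of $H$ to $[0,\infty]$ a \emph{size} if
\begin{itemize}
\item[(a)] $s(\lambda V)=\lambda s(V)$ for all $\lambda>0$;
\item[(b)] $s(f(V))\le s(V)$ for every $1$-Lipschitz map $f:V\to H$.
\end{itemize}
For a convex body $A$ put
$$
s^*(A)=\inf\{s(V):\ V\text{ is finite and does not fit into }A\}.
$$

\begin{thm}\label{general}
Let $s$ be a size, let $A\subset H$ be a bounded convex body, and let $A_n$ be
convex bodies with $\sum_n s^*(A_n)<s^*(A)$. Then the $A_n$ do not cover $A$.
If $H=\R^d$ and $s^*(A)<\infty$, then moreover
\begin{equation}\label{volume}
\vol\Big(A\setminus\bigcup_n A_n\Big)\ge
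\Big(1-\frac{\sum_n s^*(A_n)}{s^*(A)}\Big)^d\vol A .
\end{equation}
\end{thm}

For planks, the problem of estimating the uncovered volume was raised by
K.~Bezdek \cite{bez}. Bakaev and Polyanskii \cite{BP} solved it for the ball
and for planar bodies.

The proof rests on four lemmas. The first three enclose a convex body in an
open polytope which is governed by a finite set of nearly optimal size. The
fourth finds a point outside several such polytopes at once.

\begin{lemma}\label{separ}
Suppose that $\{v_1,\dots,v_m\}$ does not fit into a convex body $A$. Then
there are $u_1,\dots,u_m\in H$ with $\sum_k u_k=0$ and
$$
0<\sum_k h_A(u_k)\le\sum_k\la u_k,v_k\ra .
$$
\end{lemma}

\begin{proof}
The affine subspace $\{(v_1+t,\dots,v_m+t):t\in H\}$ of $H^m$ is disjoint from
the convex set $A^m$, which has non-empty interior. So there is a non-zero
$(u_1,\dots,u_m)\in H^m$ such that
$\sum_k h_A(u_k)\le\sum_k\la u_k,v_k+t\ra$ for all $t$. This forces
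$\sum_k u_k=0$. If $A$ contains the ball with center $o$ and radius $\rho>0$,
then
$$
\sum_k h_A(u_k)\ge\sum_k\big(\la o,u_k\ra+\rho\|u_k\|\big)
=\rho\sum_k\|u_k\|>0. \qedhere
$$
\end{proof}

The next lemma is the step that replaces the inscribed ball. Think of the
points as joined by strings and pulled by the forces $u_k$. The numbers
$\omega_{kl}$ are then an equilibrium stress, as in the theory of tensegrity
frameworks \cite{RW}.

\begin{lemma}\label{stress}
Let $v_1,\dots,v_m\in H$ be distinct, and let $u_1,\dots,u_m\in H$ satisfy
$\sum_k u_k=0$. Then there are $z_1,\dots,z_m\in H$ and numbers
$\omega_{kl}=\omega_{lk}\ge0$ such that
\begin{gather}
\|z_k-z_l\|\le\|v_k-v_l\|\quad\text{for all }k,l,\label{contr}\\
u_k=\sum_l\omega_{kl}(z_k-z_l)\quad\text{for all }k,\label{equil}\\
\sum_k\la u_k,z_k\ra\ge\sum_k\la u_k,v_k\ra .\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
Let $E$ be the linear span of all the $v_k$ and $u_k$. Maximize
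$\sum_k\la u_k,z_k\ra$ over $(z_1,\dots,z_m)\in E^m$ under the constraints
$$
\tfrac12\|z_k-z_l\|^2\le\tfrac12\|v_k-v_l\|^2,\qquad k<l .
$$
Neither the function nor the constraints change under a common translation of
the $z_k$, and the feasible points with $z_1=0$ form a compact set. Hence the
maximum is attained. The choice $z_k=v_k$ is feasible, which gives
(\ref{gain}). The constraints are convex and hold strictly when all $z_k=0$.
By the Kuhn--Tucker theorem they have multipliers $\omega_{kl}\ge0$, $k<l$.
Put $\omega_{lk}=\omega_{kl}$ and $\omega_{kk}=0$. Then (\ref{equil}) is the
stationarity condition in the variable $z_k$.
\end{proof}

\begin{lemma}\label{polytope}
Let $s$ be a size, $A$ a convex body and $a>s^*(A)$. Then there are a finite
set $Z$ with $s(Z)<a$, a non-empty finite family of points $z_k\in Z$ and
numbers $c_k$, $k\in I$, and a weakly open set $P\supset A$ with the following
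property. If $x\in H$ and, for some $k\in I$,
\begin{equation}\label{cell}
\la x,z_k-z_l\ra\ge\tfrac12\|z_k-z_l\|^2+c_k-c_l\quad\text{for all }l\in I,
\end{equation}
then $x\notin P$.
\end{lemma}

\begin{proof}
Take a finite set $V_0$ which does not fit into $A$ and has $s(V_0)<a$. Take
$\eps>0$ with $(1+\eps)s(V_0)<a$, and write
$(1+\eps)V_0=\{v_1,\dots,v_m\}$ with distinct $v_k$. Lemma \ref{separ},
applied to $V_0$, gives vectors $u_k$ with $\sum_k u_k=0$ and
$$
\sum_k h_A(u_k)<\sum_k\la u_k,v_k\ra .
$$
In particular, every $h_A(u_k)$ is finite. Let $z_k$ and $\omega_{kl}$ be
given by Lemma \ref{stress}, and let $Z=\{z_1,\dots,z_m\}$. By (\ref{contr}),
(a) and (b), $s(Z)\le(1+\eps)s(V_0)<a$.

Put $e_k=\frac12\sum_l\omega_{kl}\|z_k-z_l\|^2$. By (\ref{equil}), the
symmetry of $\omega$, and (\ref{gain}),
$$
\sum_k e_k=\sum_{k<l}\omega_{kl}\|z_k-z_l\|^2=\sum_k\la u_k,z_k\ra
>\sum_k h_A(u_k).
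$$
Consider the graph on $\{1,\dots,m\}$ in which $k$ and $l$ are adjacent when
$\omega_{kl}>0$. At least one of its connected components, say $I$, satisfies
$\sum_{k\in I}e_k>\sum_{k\in I}h_A(u_k)$. Choose numbers $b_k>h_A(u_k)$,
$k\in I$, with $\sum_{k\in I}b_k=\sum_{k\in I}e_k$, and put
$$
P=\{x\in H:\ \la x,u_k\ra<b_k\ \text{ for all }k\in I\}.
$$
This set is weakly open and contains $A$.

The operator $(c_k)\mapsto\big(\sum_{l\in I}\omega_{kl}(c_k-c_l)\big)$ on
$\R^I$ is symmetric, and its quadratic form is
$\frac12\sum_{k,l\in I}\omega_{kl}(c_k-c_l)^2$. Since $I$ is connected, its
kernel consists of the constant vectors. So its range consists of all vectors
with zero sum, and we can choose the $c_k$ in such a way that
$$
\sum_{l\in I}\omega_{kl}(c_k-c_l)=b_k-e_k,\qquad k\in I .
$$
Now let $x$ and $k\in I$ satisfy (\ref{cell}). Multiply (\ref{cell}) by
$\omega_{kl}$ and sum over $l\in I$. As $\omega_{kl}=0$ for $l\notin I$, we
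get from (\ref{equil}) that $\la x,u_k\ra\ge e_k+(b_k-e_k)=b_k$. Thus
$x\notin P$.
\end{proof}

The last lemma is the maximization argument of Bang and Kadets; versions for
general finite sets appear in \cite{bal,amb}. The constants $c_k$ do the work
of the auxiliary space in \cite{kadets}.

\begin{lemma}\label{select}
For $n=1,\dots,N$ let non-empty finite families of points $z^n_k\in H$ and
numbers $c^n_k$, $k\in I_n$, be given. To every $y\in H$ one can assign indices
$k_n\in I_n$ so that the point $x(y)=y+\sum_n z^n_{k_n}$ satisfies
\begin{equation}\label{cells}
\la x(y),z^n_{k_n}-z^n_l\ra\ge\tfrac12\|z^n_{k_n}-z^n_l\|^2+c^n_{k_n}-c^n_l
\end{equation}
for all $n$ and all $l\in I_n$. The map $y\mapsto x(y)$ is injective, and $H$
splits into finitely many Borel sets on each of which this map is a
translation.
\end{lemma}

\begin{proof}
For $\sigma=(k_1,\dots,k_N)\in I_1\times\dots\times I_N$ put
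$$
S_\sigma=\sum_n z^n_{k_n},\qquad
F_y(\sigma)=\tfrac12\|y+S_\sigma\|^2-\sum_n c^n_{k_n}.
$$
Fix an order on the tuples $\sigma$, and assign to $y$ the first one that
maximizes $F_y$. The points $y$ with a given $\sigma$ form a Borel set.
Replacing $k_n$ by $l$ does not increase $F_y$, so
$$
\tfrac12\|x(y)-(z^n_{k_n}-z^n_l)\|^2-c^n_l\le\tfrac12\|x(y)\|^2-c^n_{k_n}.
$$
This is (\ref{cells}). Let $\sigma$ and $\sigma'$ be assigned to $y$ and $y'$.
Adding the inequalities $F_y(\sigma)\ge F_y(\sigma')$ and
$F_{y'}(\sigma')\ge F_{y'}(\sigma)$, we get
$\la y-y',S_\sigma-S_{\sigma'}\ra\ge0$. Hence
$\la y-y',x(y)-x(y')\ra\ge\|y-y'\|^2$, and the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose numbers $a_n>s^*(A_n)$ and $a$ with $\sum_n a_n<a<s^*(A)$. Apply Lemma
\ref{polytope} to $A_n$ and $a_n$, and denote the resulting objects by $Z_n$,
$z^n_k$, $c^n_k$ and $P_n$. The set $(a/a_n)Z_n$ has size less than $s^*(A)$,
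so it fits into $A$. Thus
$$
Z_n\subset\frac{a_n}{a}A+t_n
$$
for some $t_n\in H$. Fix $N$ and put
$$
\mu_N=\sum_{n\le N}\frac{a_n}{a}<1,\qquad
Y_N=(1-\mu_N)A-\sum_{n\le N}t_n .
$$
Let $x(y)$ be given by Lemma \ref{select} for the first $N$ families. If
$y\in Y_N$, then by the convexity of $A$
$$
x(y)\in(1-\mu_N)A+\sum_{n\le N}\frac{a_n}{a}A=A .
$$
By (\ref{cells}) and Lemma \ref{polytope}, $x(y)$ lies in none of
$P_1,\dots,P_N$. So the sets
$$
Q_N=A\setminus(P_1\cup\dots\cup P_N)
$$
are non-empty. They decrease, and they are weakly compact because $A$ is weakly
compact and the $P_n$ are weakly open. Hence they have a common point. It
belongs to $A$ and to no $A_n$.

Now let $H=\R^d$. The map $y\mapsto x(y)$ preserves volume, being injective and
a translation on each of finitely many pieces. Therefore
$$
\vol Q_N\ge\vol Y_N\ge\Big(1-\sum_n\frac{a_n}{a}\Big)^d\vol A .
$$
The same bound holds for $\bigcap_N Q_N$. Letting
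$\sum_n a_n\to\sum_n s^*(A_n)$ and $a\to s^*(A)$, we obtain (\ref{volume}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s(V)$ be the least length of a closed polygonal line whose vertices
belong to $V$ and include every point of $V$. A $1$-Lipschitz map $f$ turns
such a line for $V$ into such a line for $f(V)$, and does not increase its
length. So $s$ is a size. A polygonal line fits into a convex set if and only
if the set of its vertices does. Hence $s^*=\xi$, and Theorem \ref{general}
applies. The statement about capacities follows from the formula
$\xi(A)=c(A\times B)$.
\end{proof}

Other sizes give other inequalities. One may take the diameter of $V$, or the
length of the shortest path through $V$. In the second case $s^*(A)$ is the
infimum of the lengths of paths which, drawn with a fixed orientation, leave
$A$ from every starting point.

We work out one more example. For a compact convex body $A\subset\R^d$ and
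$1\le k\le d$, the upper intrinsic inradius is
$$
r^{(k)}(A)=\inf_{\dim L=k}r(A|L),
$$
where $A|L$ is the orthogonal projection of $A$ onto the subspace $L$, and its
inradius is taken inside $L$. So $r^{(1)}=w/2$ and $r^{(d)}=r$. The lower
intrinsic inradius $r_{(k)}(A)$ is the supremum of those $\rho$ for which every
$k$-dimensional ball of radius $\rho$ fits into $A$. Balitskiy
\cite[Theorem 1.4]{bal} proved that $\sum r^{(k)}(A_n)\ge r_{(k)}(A)$ for every
finite convex covering. As he notes, $r_{(k)}\le r^{(k)}$, and the inequality
is strict already for the regular tetrahedron and $k=2$. In fact the larger
quantity may stand on both sides.

\begin{cor}\label{inradii}
If compact convex bodies $A_n\subset\R^d$ cover a compact convex body $A$, then
$\sum_n r^{(k)}(A_n)\ge r^{(k)}(A)$ for every $k=1,\dots,d$.
\end{cor}

\begin{proof}
Let $s(V)$ be the circumradius of $V$ if $V$ has at most $k+1$ points, and
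$s(V)=\infty$ otherwise. By Kirszbraun's theorem, a $1$-Lipschitz map of $V$
extends to the circumcenter of $V$, so $s$ is a size. It is enough to check
that $s^*(C)=r^{(k)}(C)$ for every compact convex body $C$.

Let $\dim L=k$ and $\rho>r(C|L)$. The sets $(C|L)-v$, where $v\in L$ and
$\|v\|\le\rho$, have no common point. By Helly's theorem, some $k+1$ of them
have no common point. The corresponding points $v$ form a set which does not
fit into $C|L$, and so does not fit into $C$. Hence $s^*(C)\le\rho$, and
therefore $s^*(C)\le r^{(k)}(C)$.

Conversely, let $\{v_1,\dots,v_m\}$, $m\le k+1$, have circumradius $\rho$ and
not fit into $C$. We may assume that $\|v_j\|\le\rho$ for all $j$. The vectors
$u_j$ from Lemma \ref{separ} have zero sum, so they lie in a $k$-dimensional
subspace $L$. Then
$$
r(C|L)\sum_j\|u_j\|\le\sum_j h_C(u_j)\le\sum_j\la u_j,v_j\ra
\le\rho\sum_j\|u_j\|,
$$
and $r^{(k)}(C)\le\rho$.
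\end{proof}

The cases $k=1$ and $k=d$ are the theorems of Bang and Kadets.

\section{Other norms}

In this section all convex bodies are compact subsets of $\R^d$. Let $T$ be a
convex body with $0$ in its interior. Measure the length of a closed polygonal
line with vertices $v_j$ by $\sum_j h_T(v_{j+1}-v_j)$, and define $\xi_T(A)$ as
before using this length. Then
$$
\xi_T(A)=c(A\times T).
$$
For smooth strictly convex bodies this is proved in \cite{AO} and
\cite[Theorem 2.1]{ABKP}. It extends to all bodies by approximation, since both
sides are monotone and homogeneous in each of $A$ and $T$. If $T$ is an
ellipsoid, then $\xi_T$ is subadditive by Theorem \ref{main} and a linear
change of variables. For general $T$, the theorem of Haim-Kislev \cite{HK}
covers the case when $A$ is cut in two by a hyperplane. The two parts may in
fact be arbitrary.

\begin{thm}\label{two}
If convex bodies $A_1$ and $A_2$ cover a convex body $A$, then
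$\xi_T(A_1)+\xi_T(A_2)\ge\xi_T(A)$ for every $T$.
\end{thm}

\begin{proof}
Assume the contrary, and choose $\lambda_1,\lambda_2$ with
$\lambda_1+\lambda_2<1$ and $\xi_T(A_i)<\lambda_i\xi_T(A)$. Some closed
polygonal line of length less than $\lambda_1\xi_T(A)$ does not fit into $A_1$.
It fits into $\lambda_1A$, so we may assume that its vertices are
$\lambda_1p_k$ with $p_k\in A$. Take the vectors $u_k$ given by Lemma
\ref{separ} for these vertices and $A_1$, and scale them so that
$\sum_k\la u_k,p_k\ra=1$. Then $t_1=\sum_k h_{A_1}(u_k)$ lies in
$(0,\lambda_1]$. The affine functions $f_k(x)=h_{A_1}(u_k)-\la u_k,x\ra$ are
non-negative on $A_1$, and
$$
\sum_k f_k\equiv t_1,\qquad\sum_k f_k(p_k)=t_1-1 .
$$
Put $a_k=-\min_A f_k$ and $I=\{k:a_k>0\}$. Then
$\alpha=\sum_{k\in I}a_k\ge1-t_1$. In the same way $A_2$ gives a number
$t_2\in(0,\lambda_2]$ and affine functions $g_l$, non-negative on $A_2$, with
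$\sum_l g_l\equiv t_2$. If $b_l=-\min_A g_l$ and $J=\{l:b_l>0\}$, then
$\beta=\sum_{l\in J}b_l\ge1-t_2$.

Let $k\in I$ and $l\in J$. Since $A\subset A_1\cup A_2$, the convex set
$\{(f_k(x),g_l(x)):x\in A\}$ misses the open negative quadrant. So some
non-zero combination of $f_k$ and $g_l$ with non-negative coefficients is
non-negative on $A$. Neither coefficient vanishes, because $a_k>0$ and $b_l>0$.
Thus
$$
f_k+\theta_{kl}\,g_l\ge0\quad\text{on }A
$$
for some $\theta_{kl}>0$. At a point of $A$ where $f_k=-a_k$ we have
$g_l\ge a_k/\theta_{kl}$ for $l\in J$, and $g_l\ge0$ for $l\notin J$. Summing
over $l$, and then arguing symmetrically, we get
$$
t_2\ge a_k\sum_{l\in J}\frac1{\theta_{kl}}\quad(k\in I),\qquad
t_1\ge b_l\sum_{k\in I}\theta_{kl}\quad(l\in J).
$$
Multiply these inequalities by $a_k$ and $b_l$ respectively, and sum them. By
the Cauchy--Schwarz inequality, with sums over $I\times J$,
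$$
(t_2\alpha)(t_1\beta)\ge
\Big(\sum\frac{a_k^2}{\theta_{kl}}\Big)\Big(\sum b_l^2\theta_{kl}\Big)
\ge\Big(\sum a_kb_l\Big)^2=\alpha^2\beta^2 .
$$
Hence $t_1t_2\ge\alpha\beta\ge(1-t_1)(1-t_2)$, that is, $t_1+t_2\ge1$. This
contradicts $\lambda_1+\lambda_2<1$.
\end{proof}

The relative width of a plank with respect to $A$ is its width divided by the
width of $A$ in the same direction. Bang's affine conjecture \cite{bang} states
that finitely many planks covering $A$ have total relative width at least $1$.
Ball \cite{ball} proved it for centrally symmetric $A$; see \cite{BY} for
recent work on the general case.

Now let $T$ be the dual unit ball of a norm, and let $w_T(P)$ be the width of a
plank $P$ in this norm. Conjecture 2.5 of \cite{AKP} states that
\begin{equation}\label{planks}
\xi_T(A)\le2\sum_n w_T(P_n)
\end{equation}
for every finite covering of $A$ by planks $P_n$. Since
$\xi_T(A\cap P_n)\le2w_T(P_n)$, this would follow from the subadditivity of
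$\xi_T$. In \cite{AKP}, (\ref{planks}) is used with the norm whose unit ball is
$A-A$, and it yields only the lower bound $(d+1)/(2d)$ in Bang's problem. With
a different norm in a larger space nothing is lost. Raising the dimension to
make the relevant chords independent is also the idea of Ambrus' reduction of
Bang's problem to simplices \cite{amb0}.

\begin{thm}\label{equiv}
The following statements, each taken in all dimensions, are equivalent:
\begin{itemize}
\item[(i)] Bang's affine conjecture;
\item[(ii)] inequality {\rm(\ref{planks})} for all norms;
\item[(iii)] inequality {\rm(\ref{planks})} for the $\ell_1$-norm.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i), and let $w_T(A)$ be the least width of a plank containing $A$. The
relative width of $P_n$ is at most $w_T(P_n)/w_T(A)$, so
$\sum_n w_T(P_n)\ge w_T(A)$. For every $t>w_T(A)$ some segment of length $t$
does not fit into the narrowest plank containing $A$. Traversing it twice, we
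see that $\xi_T(A)\le2w_T(A)$. This proves (ii), and (ii) contains (iii).

Assume (iii). Let $A\subset\R^d$ be covered by the planks
$$
P_n=\{x:\ \alpha_n\le f_n(x)\le\alpha_n+w_n\},\qquad n=1,\dots,N,
$$
where the linear functionals $f_n$ are scaled so that
$\max_A f_n-\min_A f_n=1$. Then $w_n$ is the relative width of $P_n$. Choose
$x_n\in A-A$ with $f_n(x_n)=1$, and a basis $y_1,\dots,y_d\in A-A$ of $\R^d$.
Put $A'=A\times[0,1]^N$, and let $e_1,\dots,e_N$ be the standard basis of
$\R^N$. The vectors $(x_n,e_n)$ and $(y_j,0)$ form a basis
$g_1,\dots,g_{d+N}$ of $\R^{d+N}$, and each segment $[0,g_i]$ fits into $A'$.
Give $\R^{d+N}$ the $\ell_1$-norm with respect to this basis, and let $T$ be
the dual unit ball.

The planks $P_n'=P_n\times\R^N$ cover $A'$. The functional
$(x,y)\mapsto f_n(x)$ equals $1$ at the unit vector $(x_n,e_n)$, so
$w_T(P_n')\le w_n$. Consider a closed polygonal line of length at most $2$,
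and let its $i$-th coordinate range over an interval of length $t_i$. Since the
line is closed, $2\sum_i t_i\le2$. The line lies in a translate of the box
$\sum_i t_i[0,g_i]$. This box fits into $(\sum_i t_i)A'$, and hence into $A'$.
Therefore $\xi_T(A')\ge2$, and (iii) gives $\sum_n w_n\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKP} A.~Akopyan, A.~Balitskiy, R.~Karasev and A.~Petrova,
\emph{Elementary approach to closed billiard trajectories in asymmetric normed
spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4501--4513.

\bibitem{AK} A.~Akopyan and R.~Karasev, \emph{Kadets-type theorems for
partitions of a convex body}, Discrete Comput. Geom. \textbf{48} (2012),
766--776.

\bibitem{AKP} A.~Akopyan, R.~Karasev and F.~Petrov, \emph{Bang's problem and
symplectic invariants}, J. Symplectic Geom. \textbf{17} (2019), 1579--1611;
arXiv:1404.0871.

\bibitem{amb0} G.~Ambrus, \emph{Appendix: plank problems}, manuscript, 2010.

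\bibitem{amb} G.~Ambrus, \emph{A generalization of Bang's lemma},
arXiv:2201.08823.

\bibitem{AO} S.~Artstein-Avidan and Y.~Ostrover, \emph{Bounds for Minkowski
billiard trajectories in convex bodies}, Int. Math. Res. Not. IMRN (2014),
no.~1, 165--193.

\bibitem{BP} E.~Bakaev and A.~Polyanskii, \emph{Optimal partial plank
coverings}, arXiv:2607.27483.

\bibitem{BY} E.~Bakaev and A.~Yehudayoff, \emph{A note on the affine plank
conjecture}, arXiv:2602.20290.

\bibitem{bal} A.~Balitskiy, \emph{A multi-plank generalization of the Bang and
Kadets inequalities}, arXiv:2003.06707.

\bibitem{ball} K.~Ball, \emph{The plank problem for symmetric bodies}, Invent.
Math. \textbf{104} (1991), 535--543.

\bibitem{bang} T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer.
Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{BB} D.~Bezdek and K.~Bezdek, \emph{Shortest billiard trajectories},
Geom. Dedicata \textbf{141} (2009), 197--206.

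\bibitem{bez} K.~Bezdek, \emph{Tarski's plank problem revisited},
arXiv:0903.4637.

\bibitem{HK} P.~Haim-Kislev, \emph{On the symplectic size of convex polytopes},
Geom. Funct. Anal. \textbf{29} (2019), 440--463.

\bibitem{irie} K.~Irie, \emph{Symplectic homology of fiberwise convex sets and
homology of loop spaces}, J. Symplectic Geom. \textbf{20} (2022);
arXiv:1907.09749.

\bibitem{kadets} V.~Kadets, \emph{Coverings by convex bodies and inscribed
balls}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1491--1495.

\bibitem{RW} B.~Roth and W.~Whiteley, \emph{Tensegrity frameworks}, Trans.
Amer. Math. Soc. \textbf{265} (1981), 419--446.

\end{thebibliography}

\end{document}
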